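# In Congestion Games, Priorities Protect Every Agent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study atomic congestion games in which the planner cares about the latency of each agent, and not only about the total. For the total, Paccagnan and Gairing proved that taxes match the best polynomial time algorithm. We show that for other objectives taxes fail, and that control over the order of service restores optimal guarantees.

First, without priorities, the $p$-norm of the latencies of $N$ agents is NP-hard to approximate within $N^{(1-1/p)d/(d+1)-\varepsilon}$, for every $p>1$ and latencies of degree $d$. Untaxed selfish play already attains this exponent. Second, with priorities, any achievable vector of expected latencies can be matched, for all agents at once, within an explicit Poisson ratio. This ratio is the exact approximation threshold for minimising symmetric norms. Third, randomization is not needed for a constant guarantee. A single schedule, computed in polynomial time, puts every agent within a factor $((1+o(1))\,d/(e\ln d))^d$ of its target, and the base of this exponential is optimal unless P = NP.

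## 1 Introduction

In a congestion game (Rosenthal 1973), each agent selects a set of resources, and the latency of a resource grows with its number of users. Paccagnan and Gairing (2021), henceforth PG, determined how well the total latency can be minimised in polynomial time. They also designed taxes under which every equilibrium attains this bound. They closed by asking how other kinds of intervention compare with taxes.

A small total says little about any one agent. A commuter, a data stream with a service agreement and a job with a deadline each need a guarantee of their own. This leads to our question: *can a tractable intervention promise to each agent what taxes promise to the population as a whole?*

The answer depends on the instrument. Taxes, information and even central control all act on the choice of routes. We prove that no tractable method of this kind improves substantially on doing nothing, for any $p$-norm with $p>1$.

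A second instrument is the order in which a resource serves its users, as in priority lanes and scheduling policies. The order has no effect on a resource's total latency. Nevertheless, control over it removes the barrier. The planner can name any achievable latency for each agent and meet all these targets together, up to a factor independent of the size of the game.

> *Route choice alone cannot efficiently protect individual agents. Together with priorities, it gives every agent the best approximation that is possible for the total latency.*

### Significance and comparison with existing results

The guarantees of PG and of Makarychev and Sviridenko (2018) concern the sum of the latencies. Ours hold coordinate by coordinate, and hence for every monotone norm. They also cover networks and need no semi-convexity assumption.

Our main technical result is Theorem 3, which gives the guarantee in a single outcome. Randomized rounding followed by a union bound loses a factor growing with the size of the game. We avoid that loss through a promotion process, which turns online control of a weighted sum into a bound for every agent. To our knowledge, no size-independent guarantee of this kind was previously known for congestion games.

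### 1.1 Congestion games, priorities and targets

There are $N\ge2$ agents and a set $\mathcal R$ of resources. Agent $i$ chooses a *route* $a_i$ from a family $\mathcal A_i$ of non-empty subsets of $\mathcal R$. The family is either listed explicitly or consists of the paths between two nodes of a directed graph. Resource $r$ has a non-decreasing latency $\ell_r:\mathbb N\to\mathbb R_{>0}$. We write $x_r$ for its number of users.

- In the **shared model**, which is that of PG, every user of $r$ suffers $\ell_r(x_r)$.
- In the **priority model**, a *schedule* consists of an allocation of routes and an order on the users of each resource. The user in position $k$ on $r$ suffers $\ell_r(k)$.

The latency $C_i$ of agent $i$ is the sum over its route. A *lottery* is a distribution over allocations or schedules. Under any order, each agent is at least as well off as in the shared model.

In the priority model, the total latency on $r$ is $F_r(x_r)$, where
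$$F_r(x)=\sum_{k=1}^x\ell_r(k).$$
We extend $F_r$ to $[0,\infty)$ by linear interpolation. It is convex. For a class $\mathscr L$ of latencies, put
$$\varrho=\sup_{\ell\in\mathscr L}\ \sup_{k\in\mathbb N}\ \frac{\mathbb E\,F_\ell(\mathrm{Poi}(k))}{F_\ell(k)},\tag{1}$$
where $F_\ell(x)=\sum_{k\le x}\ell(k)$. For affine latencies, $\varrho=3/2$.

Some results use a growth condition. It holds for polynomials of degree at most $d$ with non-negative coefficients, and it implies $\varrho<\infty$.

**Assumption 1.** For a fixed integer $d\ge1$, each $\ell_r$ extends to a non-decreasing function on $(0,\infty)$ satisfying $\ell_r(tx)\le t^d\ell_r(x)$ for all $t\ge1$.

**Targets.** A vector $T$ is *admissible* if there are distributions $y_i$ on $\mathcal A_i$, with marginals $y_{ir}$, and numbers $z_{irk}\ge0$ for $k\le N$, such that
$$\sum_k z_{irk}=y_{ir},\qquad \sum_i z_{irk}\le1,\qquad \sum_{r,k}\ell_r(k)z_{irk}\le T_i.\tag{2}$$
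The expected latencies of any lottery, in either model, are admissible. To see this, let $z_{irk}$ be the probability that $i$ holds position $k$ on $r$, using any order in the shared model.

System (2) is a linear program of polynomial size. In networks we represent $y_i$ by a unit flow, discard cycles and decompose it into paths.

### 1.2 Our contributions

**Without priorities, selfish play is essentially optimal.**

**Theorem 1.** *Fix $d\ge1$ and $p>1$, with $p$ rational or infinite. Let $\gamma=(1-1/p)\,d/(d+1)$. Consider minimising the $p$-norm of the agents' expected latencies in the shared model.*

1. *For every $\varepsilon>0$, this problem is NP-hard to approximate within $N^{\gamma-\varepsilon}$. This holds for allocations and for lotteries, even on acyclic networks with latency $x^d$ on every arc.*
2. *Under Assumption 1, every coarse correlated equilibrium of the untaxed game is within a factor $O_d(N^\gamma)$ of the best lottery.*

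The hard instances have at most three routes per agent, so their correlated equilibria can be computed in polynomial time (Jiang and Leyton-Brown 2015). Unless P = NP, no efficiently computed taxes therefore improve the exponent $\gamma$ for such equilibria.

The barrier also persists if resources serve their users in uniformly random order. This changes each expected latency by a factor of at most $d+1$.

**With priorities, every agent gets the optimal ratio.**

**Theorem 2.** *Let all latencies belong to a class with $\varrho<\infty$, and let $\varepsilon>0$.*

1. *For every admissible $T$, one can compute in polynomial time a lottery over schedules with $\mathbb E\,C_i\le(\varrho+\varepsilon)T_i$ for every agent $i$.*
2. *The same bound holds for each agent's average latency over polynomially many rounds of selfish play. In each round the planner posts priorities and non-negative taxes, the agents play any coarse correlated equilibrium, and the planner observes their expected latencies.*
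3. *For every symmetric norm, minimising the norm of the expected latencies in the priority model is NP-hard to approximate within any factor smaller than $\varrho$.*

**The guarantee can hold in every outcome.** Let $B_{d+1}$ be the $(d+1)$st Bell number. It satisfies $B_{d+1}^{1/d}=(1+o(1))\,d/(e\ln d)$ (de Bruijn 1958).

**Theorem 3.** *Let Assumption 1 hold and let $T$ be admissible.*

1. *A deterministic polynomial time algorithm computes one schedule with $C_i\le K_dT_i$ for every agent, where $K_d$ depends only on $d$ and*
$$K_d=\left((1+o(1))\,\frac{d}{e\ln d}\right)^d\qquad\text{as }d\to\infty.$$
*After solving (2), it makes at most $3N/2$ cheapest-route computations.*
2. *For latency $x^d$, achieving any factor below $B_{d+1}/(d+1)$ is NP-hard.*
3. *The lottery of Theorem 2(1) can be chosen so that every schedule in its support satisfies $C_i\le O_d(\varepsilon^{-(d+1)})\,T_i$ for every agent.*

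Minimising a norm of $T$ subject to (2) gives the following consequence.

**Corollary 1.** *Consider any monotone norm that can be minimised over polytopes to arbitrary accuracy in polynomial time, such as a $p$-norm or the sum of the $k$ largest entries. With priorities, it can be approximated within $\varrho+\varepsilon$ by a lottery and, under Assumption 1, within $K_d+\varepsilon$ by one schedule. The benchmark is the best lottery in either model.*

**Agents of different sizes.** Suppose agent $i$ has size $s_{ir}>0$ on $r$. It suffers $\ell_r$ evaluated at the total size of the users up to and including itself.

**Theorem 4.** *In this model, let the latencies be polynomials of degree at most $d$ with non-negative coefficients, and put $q=d+1$. Suppose some lottery has $\mathbb E\,C_i\le T_i$ for all $i$. Given only the game and $T$, at most $3N/2$ cheapest-route computations produce a schedule with $C_i\le4q(12q+4)^q\,T_i$ for all $i$.*

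### 1.3 Related work

**Objectives other than the sum.** Christodoulou and Koutsoupias (2005) showed that the price of anarchy for the maximum latency is $\Theta(\sqrt N)$ in affine games, and $\Omega(N^{d/(d+1)})$ in degree $d$. Theorem 1 shows that this loss is a computational barrier too. Jahn et al. (2005) study individual fairness in nonatomic routing. Chakrabarty and Swamy (2019) study general norms of machine loads.

**Priorities.** Priority routing was introduced by Farzad, Olver and Vetta (2008) and studied further by Bilò and Vinci (2023). Li, Skopalik and Uetz (2026) price priority lanes in the nonatomic model. Cole et al. (2015) design scheduling policies for selfish jobs. These works concern aggregate costs.

Ordering by weight goes back to Smith (1956). Our constant $3/2$ is familiar from independent rounding for weighted completion time (Skutella 2001).

**Techniques.** Theorem 2 applies the taxes and hardness construction of PG to nested priority classes. It then uses standard multiplicative weights (Arora, Hazan and Kale 2012).

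The promotion process is related to Clarkson's (1995) iterative reweighting. Its routing rules adapt the exponential prices of Aspnes et al. (1997) and the greedy analysis of Awerbuch et al. (1995).

The closest guarantees for every agent that we know of are in max-min allocation. There, Li (2026) uses partial resampling (Harris and Srinivasan 2019) and settles each conflict in favour of the bundle that values the resource more.

### 1.4 Roadmap

Section 2 proves Theorem 1 and the remaining lower bounds. Section 3 proves the positive parts of Theorem 2, and Section 4 those of Theorem 3. The Appendix contains two auxiliary proofs and the proof of Theorem 4.

## 2 NP-hardness of approximation

### 2.1 Background tools

We use 3SAT with three distinct variables per clause, and the following form of label cover.

An instance is a bi-regular bipartite graph with right degree $h$, together with a map $\pi_{vu}:[\alpha]\to[\beta]$ for each edge $vu$. A labelling of the left vertices by $[\alpha]$ sends $h$ labels to each right vertex through these maps.

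**Proposition 1** (Feige 1998; Dudycz et al. 2020; PG, Proposition 1). *For all $\delta>0$, $h\ge2$ and a sufficiently large constant $\beta$, it is NP-hard to distinguish the following cases.*

- *YES: under some labelling, every right vertex receives $h$ equal labels.*
- *NO: under every labelling, at least a $1-\delta$ fraction of the right vertices receive $h$ distinct labels.*

### 2.2 The shared model: proof of Theorem 1(1)

**Reduction.** Take a formula with at most $n$ variables and at most $n$ clauses, where $n\ge2$. For an integer constant $c\ge4$, set
$$N=n^c,\qquad \kappa=N^{1-1/p},\qquad L=\lfloor\kappa^{1/(d+1)}\rfloor,\qquad m=\left\lfloor\frac{N}{2nL}\right\rfloor\ge\frac{N}{4nL}.$$
Create an arc $e(Q,l,u)$ for every clause $Q$, literal $l\in Q$ and index $u\in[m]$.

Each variable has a *leader* with two internally disjoint paths, one for each truth value. The path for a value begins and ends with a private arc. In between, it traverses all arcs $e(Q,l,u)$ whose literal $l$ is falsified by that value.

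Each pair $(Q,u)$ has $L$ *followers* with a common new origin and destination. Join this origin to the tails of the three arcs $e(Q,l,u)$, and join their heads to the destination.

The network is acyclic. Origins have no entering arcs and destinations have no leaving arcs. Since a clause has three distinct variables, each follower has exactly three routes, and each leader has exactly two. Add agents on private arcs until there are $N$ agents. Every arc has latency $x^d$.

**Completeness.** Let the leaders follow a satisfying assignment, and let each group of followers use the arc of a true literal. Every agent other than a leader has latency at most $3L^d$. The leaders' latencies sum to at most $3nm+2n\le5N/(2L)$. Since $L^{d+1}\le\kappa$, the $p$-norm is at most
$$3L^dN^{1/p}+\frac{5N}{2L}\le\frac{6N}{L}.$$

**Soundness.** Suppose the formula is unsatisfiable. In any allocation, the leaders falsify some clause $Q$, so every arc $e(Q,l,u)$ carries a leader. For each $u$, one of these three arcs also carries at least $L/3$ followers. The leaders' total latency is thus at least $m(L/3)^d$.

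Under any lottery, some leader therefore has expected latency at least
$$\frac{m(L/3)^d}{n}\ge\frac{NL^{d-1}}{4\cdot3^dn^2}.$$
The gap is at least $L^d/(24\cdot3^dn^2)=\Omega_d(N^{\gamma-2/c})$. Taking $c>2/\varepsilon$ proves the claim. ∎

### 2.3 A matching price of anarchy: proof of Theorem 1(2)

Take allocations $a,a^*$ with loads $x,x^*$, and let $t\ge1$. For a resource with $x_r^*\ge1$, there are two cases.

- If $x_r\le tx_r^*$, then $\ell_r(x_r+1)\le(t+1)^d\ell_r(x_r^*)$.
- Otherwise $\ell_r(x_r+1)\le2^d\ell_r(x_r)$, and fewer than $x_r/t$ agents use $r$ in $a^*$.

Consequently
$$C_i(a_i^*,a_{-i})\le(t+1)^dC_i(a^*)+e_i,\qquad e_i\ge0,\qquad \sum_ie_i\le\frac{2^d}{t}\sum_iC_i(a).$$

Draw $a$ from the equilibrium and, independently, $a^*$ from the optimal lottery. Let $\bar C$ and $\bar C^*$ be the corresponding vectors of expected latencies. The equilibrium conditions give
$$\|\bar C\|_p\le(t+1)^d\|\bar C^*\|_p+\frac{2^d}{t}\|\bar C\|_1.$$
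The same inequality holds with $1$ in place of $p$. Using it with $t=2^{d+1}$ gives $\|\bar C\|_1=O_d(\|\bar C^*\|_1)$. By Hölder's inequality, this is $O_d(\kappa\|\bar C^*\|_p)$. Now take $t=\kappa^{1/(d+1)}$. ∎

### 2.4 The priority model: proofs of Theorems 2(3) and 3(2)

We use a symmetric version of the partitioning system in PG.

**Reduction.** Fix a latency $\ell$, an integer $k\ge1$ and a number $\rho'<\mathbb E F_\ell(\mathrm{Poi}(k))/F_\ell(k)$. By Fatou's lemma, some $h\ge\max(k,2)$ satisfies
$$\mathbb E F_\ell(\mathrm{Bin}(h,k/h))\ge\rho'F_\ell(k).$$

Take an instance from Proposition 1. The agents are its left vertices. The resources are the pairs $(u,g)$, where $u$ is a right vertex and $g$ maps $[\beta]$ to the $k$-element sets of neighbours of $u$. Every resource has latency $\ell$.

Agent $v$ has one route for each label $l$. It consists of the pairs $(u,g)$ such that $u$ is adjacent to $v$ and $v\in g(\pi_{vu}(l))$. By bi-regularity, all routes have the same size $\sigma$, and $N\sigma=k|\mathcal R|$. Put $\tau=\sigma F_\ell(k)/k$.

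**Completeness.** In a YES instance, some allocation gives every resource exactly $k$ users. Serve them in a uniformly random cyclic shift of a fixed order. Every agent then has expected latency $\tau$.

**Soundness.** If $u$ receives distinct labels, the load of $(u,g)$ for uniformly random $g$ is $\mathrm{Bin}(h,k/h)$. In a NO instance, every schedule thus has total latency at least
$$(1-\delta)\rho'F_\ell(k)|\mathcal R|=(1-\delta)\rho'N\tau.$$

Averaging the coordinates of a vector cannot increase a symmetric norm. The gap is therefore at least $(1-\delta)\rho'$ for every such norm, which proves Theorem 2(3).

For Theorem 3(2), take $\ell(x)=x^d$, $k=1$ and $T_i=\tau$. The YES solution is then a single schedule. Moreover, $F_\ell(1)=1$ and
$$\mathbb EF_\ell(\mathrm{Poi}(1))\ge\frac{\mathbb E\,\mathrm{Poi}(1)^{d+1}}{d+1}=\frac{B_{d+1}}{d+1}.\qquad∎$$

## 3 Priorities achieve optimal approximation

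Fix a solution of (2). All integrals over $\theta$ range over $(0,\infty)$ unless stated otherwise.

Each position on a resource has total mass at most one, and earlier positions are cheaper. Hence every set $I$ of agents satisfies
$$\sum_rF_r\Big(\sum_{i\in I}y_{ir}\Big)\le\sum_{i\in I}T_i.$$
Applying this to the sets $\{i:\lambda_i\ge\theta\}$ and integrating gives, for all weights $\lambda_i\ge0$,
$$\int\sum_rF_r(v_r(\theta))\,d\theta\le\sum_i\lambda_iT_i,\qquad\text{where }v_r(\theta)=\sum_{i:\lambda_i\ge\theta}y_{ir}.\tag{3}$$
Taking $I=\{i\}$ also gives
$$\sum_r\ell_r(1)y_{ir}\le T_i.\tag{4}$$

Let every resource serve its users in order of decreasing weight, with ties broken by a fixed rule. Write $x_r(\theta)$ for the number of users of $r$ with weight at least $\theta$. These users occupy the first positions, so
$$\sum_i\lambda_iC_i=\int\sum_rF_r(x_r(\theta))\,d\theta.\tag{5}$$
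Thus priorities turn a weighted objective into an integral of ordinary social costs.

Put $P_r(v)=\mathbb EF_r(\mathrm{Poi}(v))$. This function is convex, since $P_r''(v)$ is the expected second difference of $F_r$. By (1), $P_r\le\varrho F_r$ at the non-negative integers. Since $F_r$ is linear between them, the inequality holds everywhere. Together with (3), it yields
$$\int\sum_rP_r(v_r(\theta))\,d\theta\le\varrho\sum_i\lambda_iT_i.\tag{6}$$

**Proposition 2.** *For any positive weights $\lambda$, the bound $\sum_i\lambda_i\mathbb EC_i\le\varrho\sum_i\lambda_iT_i$ is attained*

1. *by a schedule ordered by weight and computable in polynomial time;*
2. *by every coarse correlated equilibrium under this order and suitable non-negative taxes.*

*Proof.* For the first part, draw the routes independently from the $y_i$. A Bernoulli variable is dominated in convex order by the Poisson variable with the same mean, and this order is preserved by independent sums. Hence $\mathbb EF_r(x_r(\theta))\le P_r(v_r(\theta))$. Equations (5) and (6) give the bound in expectation.

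Now fix the routes one at a time by the method of conditional expectations. Each expectation involves only sums of independent Bernoulli variables, so it can be computed by dynamic programming.

For the second part, the latency $F_r(x)/x$ is non-decreasing and semi-convex. Lemma 1 of PG, applied to this latency, supplies functions $f_r(x,v)$ for integers $x\ge0$ and reals $v\ge0$. They are non-decreasing in $x$ and satisfy
$$f_r(x,v)\ge F_r(x)/x\quad(x\ge1),\qquad xf_r(x,v)-vf_r(x+1,v)=F_r(x)-P_r(v).$$

Tax a user of $r$ with weight $\lambda_i$ so that its latency plus tax on $r$ equals
$$\frac N{\lambda_i}\int_0^{\lambda_i}f_r(x_r(\theta),v_r(\theta))\,d\theta.$$
For $\theta\le\lambda_i$, its position is at most $x_r(\theta)$, and the integrand is at least $\ell_r(x_r(\theta))/N$. The tax is therefore non-negative.

Let $\widetilde C_i$ be agent $i$'s total latency plus tax. A unilateral deviation raises each $x_r(\theta)$ by at most one. Omitting the argument $\theta$, every allocation $a$ satisfies
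$$\begin{aligned}
\sum_i\frac{\lambda_i}{N}\Big(\widetilde C_i(a)-\mathbb E_{a_i'\sim y_i}\widetilde C_i(a_i',a_{-i})\Big)
&\ge\int\sum_r\big[x_rf_r(x_r,v_r)-v_rf_r(x_r+1,v_r)\big]\,d\theta\\
&=\int\sum_r\big[F_r(x_r)-P_r(v_r)\big]\,d\theta.
\end{aligned}$$
The left side has non-positive expectation at a coarse correlated equilibrium. Equations (5) and (6) finish the proof. ∎

The next lemma is the standard passage from weighted sums to individual averages. Its proof is in Appendix A.1.

**Lemma 1.** *Suppose that, for any positive weights, we can obtain an outcome with $\sum_i\lambda_i\mathbb EC_i\le\alpha\sum_i\lambda_iT_i$. Let $0<\varepsilon\le1/4$. Then $\lceil2N\ln N/\varepsilon^3\rceil$ adaptively chosen weight vectors give every agent an average expected latency at most $(1+4\varepsilon)\alpha T_i$. These vectors satisfy $\lambda_iT_i\ge\varepsilon/N$ and $\sum_i\lambda_iT_i=1+\varepsilon$.*

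Combining Lemma 1 with the two parts of Proposition 2, and rescaling $\varepsilon$, proves Theorem 2(1) and 2(2). ∎

## 4 Guarantees in every outcome

Throughout this section Assumption 1 holds. Put $q=d+1$ and $G_r(x)=\int_0^x\ell_r(s)\,ds$. The function $G_r$ is convex, and
$$\frac{x\ell_r(x)}q\le G_r(x)\le F_r(x),\qquad G_r(tx)\le t^qG_r(x)\quad(t\ge1).\tag{7}$$
The first inequality follows from $\ell_r(s)\ge(s/x)^d\ell_r(x)$ for $s\le x$. The second follows from monotonicity, and the last from a change of variables.

### 4.1 The promotion process

The process takes initial weights $\lambda_i>0$, parameters $D\ge2$ and $K>0$, and a rule for choosing routes.

A *ticket* $b$ has an owner $i(b)$, a weight $w_b$ and a route. Tickets are never removed or rerouted. Each resource orders its tickets by decreasing weight, breaking ties by time of issue. The *virtual latency* $V_b$ is the latency that $b$ would suffer if every ticket were a user. It can only increase over time.

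1. Issue to each agent $i$ a ticket of weight $\lambda_i$.
2. While the latest ticket of some agent $i$ has virtual latency above $KT_i$, *promote* that agent. This means issuing it a new ticket, with $D$ times the previous weight and a newly chosen route.
3. Output the routes of the latest tickets, in their induced orders.

Keeping obsolete tickets makes every failure permanent. Each promotion then has a witness in the final state, which allows us to bound their number.

At any time after step 1, let $h_i$ be the number of promotions of agent $i$. Define
$$S=\sum_bw_bV_b,\qquad W_0=\sum_i\lambda_iT_i,\qquad W_1=\sum_{i:h_i\ge1}\lambda_iD^{h_i}T_i.$$

**Lemma 2.**

1. *At all times, $S\ge(K/D)W_1$.*
2. *If the process stops, its output satisfies $C_i\le KT_i$ for all $i$, and $\sum_i\lambda_iC_i\le S$.*
3. *Suppose $\lambda_i=1/T_i$, the bound $S\le A(W_0+W_1)$ always holds, and $K\ge2AD$. Then the process stops after issuing at most $3N/2$ tickets.*

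*Proof.* The previous ticket of a promoted agent has weight $\lambda_iD^{h_i-1}$, and its virtual latency still exceeds $KT_i$. Summing proves the first part.

Deleting obsolete tickets only improves positions, and the latest ticket has weight at least $\lambda_i$. This proves the second part.

For the third, $W_0=N$ and $2AW_1\le S\le A(N+W_1)$. Thus
$$2\sum_ih_i\le\sum_{i:h_i\ge1}D^{h_i}=W_1\le N.\qquad∎$$

We must also bound the congestion caused by obsolete tickets. Their weights decrease geometrically, and the following lemma shows that this suffices. Its proof is in Appendix A.2.

**Lemma 3.** *Let $g\ge1$ and $D\ge2(1+1/g)^d$. For non-negative step functions $\varphi_r$ of bounded support,*
$$\int\sum_rG_r\Big(\sum_{j\ge0}\varphi_r(D^j\theta)\Big)d\theta\le2(g+1)^d\int\sum_rG_r(\varphi_r(\theta))\,d\theta.$$

Let $n_r(\theta)$ count the tickets of weight at least $\theta$ that use $r$. As in (5),
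$$S=\int\sum_rF_r(n_r(\theta))\,d\theta.$$

For a set $\mathcal B$ of tickets, define its fractional load by
$$v_r^{\mathcal B}(\theta)=\sum_{b\in\mathcal B:\,w_b\ge\theta}y_{i(b)r}.$$
Suppose $\mathcal B$ contains the latest ticket of each agent represented in it. Let $W$ be the sum of $w_bT_{i(b)}$ over those latest tickets, and let $\varphi_r$ be their fractional load.

A ticket $j$ steps older than the latest has $D^{-j}$ times its weight. Therefore $v_r^{\mathcal B}(\theta)\le\sum_{j\ge0}\varphi_r(D^j\theta)$. For $g$ and $D$ as in Lemma 3, that lemma together with (3) and (7) gives
$$\int\sum_rG_r(v_r^{\mathcal B}(\theta))\,d\theta\le2(g+1)^dW.\tag{8}$$
Summing a geometric series in (4) gives
$$\int\sum_r\ell_r(1)v_r^{\mathcal B}(\theta)\,d\theta\le2W.\tag{9}$$

### 4.2 One schedule: proof of Theorem 3(1)

Set $\lambda_i=1/T_i$. Choose integers $a\ge3$ and $g\ge1$, and put $D=\lceil2(1+1/g)^d\rceil$. Let $v_r$ be the fractional load of all tickets.

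**The routing rule.** Define the prices and potential
$$\pi_r(\theta)=a^{n_r(\theta)}\prod_{b:w_b\ge\theta}\frac1{1+(a-1)y_{i(b)r}},\qquad \Psi=\int\sum_r\ell_r(1)\big(\pi_r(\theta)-1\big)\,d\theta.$$
Every new ticket takes a route that minimises the resulting value of $\Psi$. For owner $i$ and weight $w$, this is a cheapest route under the resource prices
$$\frac{\ell_r(1)}{1+(a-1)y_{ir}}\int_0^w\pi_r(\theta)\,d\theta,$$
where $\pi_r$ is evaluated before the ticket is issued.

A route drawn from $y_i$ would leave every $\pi_r(\theta)$ unchanged in expectation. The cheapest route therefore does not increase $\Psi$. Since $\Psi$ starts at zero, $\Psi\le0$ at all times.

**Bounding the virtual latency.** Fix $r$ and $\theta$, and drop them from the notation. Put $u=(a-1)v$ and $\xi=\pi-1+u$. Since $\pi\ge a^ne^{-u}$ and $e^{-u}\ge1-u$,
$$\xi\ge(a^n-1)e^{-u}\ge0.$$

If $n\le av$, then (7) gives $F(n)\le qa^qG(v)$. This is trivial for $n=0$, and otherwise follows from $F(n)\le n\ell(n)\le a^qv\ell(v)$.

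If $n>av$, then $n\ge1$ and $u<n$, so $\xi\ge\frac12(a/e)^n$. Define
$$M=\max_{x>0}x^q(a/e)^{-x}=\left(\frac{q}{e\ln(a/e)}\right)^q.$$
In this case $F(n)\le\ell(1)n^q\le2M\ell(1)\xi$.

In both cases,
$$F(n)\le qa^qG(v)+2M\ell(1)\big(\pi-1+(a-1)v\big).$$
Sum over resources and integrate. Use $\Psi\le0$, and apply (8) and (9) with $W\le W_0+W_1$. We obtain
$$S\le A(W_0+W_1),\qquad A=2qa^q(g+1)^d+4aM.$$
By Lemma 2, the process with $K_d=2AD$ stops after at most $3N/2$ tickets, and every agent has $C_i\le K_dT_i$. All prices are rational numbers of polynomial length.

**Choice of parameters.** Take
$$a=3+\left\lfloor\frac d{\ln^3(d+2)}\right\rfloor,\qquad g=\lceil\ln(d+2)\rceil.$$
As $d\to\infty$, we have $D=e^{o(d)}$ and $a(g+1)=O(d/\ln^2d)$. Also $\ln(a/e)=(1+o(1))\ln d$. The term $4aM$ thus dominates $A$, and
$$K_d^{1/d}=(1+o(1))\frac d{e\ln d}.\qquad∎$$

### 4.3 Both guarantees at once: proof of Theorem 3(3)

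Let $\lambda$ be a weight vector from Lemma 1. Route the initial tickets by Proposition 2(1), so that $S$ starts at some value $S_0\le\varrho W_0$. Set $g=1$ and $D=2^q$.

Route every later ticket so as to minimise the increase of $S$. For a ticket of weight $w$, the price of resource $r$ is then $\int_0^w\ell_r(n_r(\theta)+1)\,d\theta$.

Let $v_r$ now be the fractional load of the tickets issued in step 2. Compare each such ticket's route with one drawn from its owner's distribution. Since loads only grow, at any time
$$S-S_0\le\int\sum_rv_r(\theta)\,\ell_r(n_r(\theta)+1)\,d\theta.$$

Put $t=2^dq/\varepsilon$. For $n\ge1$, we have $\ell(n+1)\le2^d\ell(n)$. Distinguishing $v\le n/t$ from $v>n/t$, and using (7),
$$v\ell(n)\le\frac{n\ell(n)}t+v\ell(tv)\le\frac qtF(n)+qt^dG(v).$$
Including the case $n=0$, we get
$$v\ell(n+1)\le\varepsilon F(n)+2^dqt^dG(v)+\ell(1)v.$$
Now apply (8) and (9) with $W=W_1$. This gives
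$$S\le S_0+\varepsilon S+A'W_1,\qquad A'=2^{d+q}qt^d+2.$$

Choose $K=A'D/\varepsilon$, which is $O_d(\varepsilon^{-(d+1)})$. Lemma 2(1) gives $A'W_1\le\varepsilon S$. Hence, at all times,
$$S\le\frac{\varrho W_0}{1-2\varepsilon}.$$
In particular $W_1\le2\varrho W_0$. Since $\lambda_iT_i\ge\varepsilon/N$ and $W_0=1+\varepsilon$, each agent is promoted $O_d(\log(N/\varepsilon))$ times. The process therefore stops in polynomial time.

By Lemma 2(2), its output satisfies both
$$C_i\le KT_i\ \text{ for all }i,\qquad \sum_i\lambda_iC_i\le\frac{\varrho}{1-2\varepsilon}\sum_i\lambda_iT_i.$$
Use this procedure in every round of Lemma 1, take the uniform lottery over the resulting schedules, and rescale $\varepsilon$. ∎

## 5 Discussion and Conclusions

The optimality of taxes in PG depends on measuring performance by the total latency. For every $p>1$, route choice alone faces a polynomial barrier that untaxed equilibria already meet. Control over the order of service removes that barrier. It gives each agent the optimal ratio in expectation and a constant ratio in every outcome.

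Several questions remain open.

- For a single schedule, we determine the optimal factor only up to $e^{o(d)}$. We have not optimised the constants for small $d$, and the exact factor for affine latencies is unknown.
- Our algorithms and Theorem 1 apply to networks, but the lower bounds of Section 2.4 use general route sets.
- The taxes of Section 3 depend on an agent's priority weight and may be large. The planner is also assumed to know the route sets. A version with private information would require additional ideas.

## Appendix

### A.1 Proof of Lemma 1

Start with $\omega_i=1$ for every agent, and put $\eta=\varepsilon^2/(2N)$. In each round, set
$$\mu_i=\frac{\omega_i}{\sum_j\omega_j},\qquad \lambda_i=\frac{\mu_i+\varepsilon/N}{T_i}.$$
Observe $\zeta_i=\mathbb EC_i/(\alpha T_i)$ and multiply $\omega_i$ by $1+\eta\zeta_i$.

The hypothesis gives $\sum_i(\mu_i+\varepsilon/N)\zeta_i\le1+\varepsilon$. Hence $\sum_i\mu_i\zeta_i\le1+\varepsilon$ and $\eta\zeta_i\le\varepsilon$.

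After $H$ rounds, let $\bar\zeta_i$ be the average of agent $i$'s observations. Since $\ln(1+s)\ge(1-\varepsilon)s$ for $0\le s\le\varepsilon$,
$$e^{(1-\varepsilon)\eta H\bar\zeta_i}\le\omega_i\le\sum_j\omega_j\le Ne^{(1+\varepsilon)\eta H}.$$
For $H\ge2N\ln N/\varepsilon^3$, this yields $\bar\zeta_i\le(1+2\varepsilon)/(1-\varepsilon)\le1+4\varepsilon$.

In the algorithmic applications, replace $\alpha$ by a slightly larger rational number. All weights then have polynomial length. ∎

### A.2 Proof of Lemma 3

The numbers $c_j=\frac1{g+1}\big(\frac g{g+1}\big)^j$ for $j\ge0$ sum to one. By convexity and (7), any non-negative sequence $(s_j)$ with finitely many non-zero terms satisfies
$$G_r\Big(\sum_js_j\Big)\le\sum_jc_jG_r(s_j/c_j)\le(g+1)^d\sum_j(1+1/g)^{jd}G_r(s_j).$$
Substitute $s_j=\varphi_r(D^j\theta)$ and integrate. The change of variables in the $j$th term contributes a factor $D^{-j}$. Finally,
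$$\sum_j\left(\frac{(1+1/g)^d}{D}\right)^j\le2.\qquad∎$$

### A.3 Proof of Theorem 4

Run the promotion process with $\lambda_i=1/T_i$ and $D=2^q$. Resource $r$ now orders tickets by decreasing *density* $w_b/s_{i(b)r}$, with ties broken by time of issue. Virtual latencies still only increase, so Lemma 2 applies unchanged.

Let $n_r(\theta)$ be the total size of the tickets on $r$ with density at least $\theta$. Define
$$\Phi=\int\sum_rG_r(n_r(\theta))\,d\theta.$$
Each new ticket takes the route that minimises the increase of $\Phi$. This is a cheapest-route computation with non-negative prices.

**Comparing $S$ with $\Phi$.** Suppose a ticket of size $s$ ends at cumulative size $x$ on $r$. It contributes $(w_b/s)\big(G_r(x)-G_r(x-s)\big)$ to $\Phi$. By convexity and (7),
$$\frac{G_r(x)-G_r(x-s)}s\ge\frac{G_r(x)}x\ge\frac{\ell_r(x)}q.$$
Hence $S\le q\Phi$.

**Comparing with the lottery.** Fix a schedule in the lottery, with routes $a_i^*$ and latencies $C_i^*$. Let $n_r^*(\theta)$ be the load obtained by placing every ticket on its owner's route $a_i^*$.

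Each ticket could have chosen that route when it was issued. By convexity, the increment this would have caused is at most the increment at the current loads. The function $s\mapsto G_r(n+s)-G_r(n)$ is also superadditive. Therefore
$$\Phi\le\int\sum_r\big[G_r(n_r+n_r^*)-G_r(n_r)\big]\,d\theta.$$

If $n_r^*\le n_r/(3q)$, then (7) bounds the bracket by $(e^{1/3}-1)G_r(n_r)\le G_r(n_r)/2$. Otherwise it is at most $(3q+1)^qG_r(n_r^*)$. Thus
$$\Phi\le2(3q+1)^q\int\sum_rG_r(n_r^*(\theta))\,d\theta.$$

Let $\varphi_r$ be the part of $n_r^*$ due to the latest tickets. Take any set $I$ of users of $r$ in the fixed schedule, and let $X_{ir}$ be the cumulative size at which user $i$ ends there. Since $\ell_r$ is non-decreasing,
$$G_r\Big(\sum_{i\in I}s_{ir}\Big)\le\sum_{i\in I}s_{ir}\ell_r(X_{ir}).$$
Applying this at each density threshold and integrating gives
$$\int\sum_rG_r(\varphi_r(\theta))\,d\theta\le\sum_i\lambda_iD^{h_i}C_i^*.$$

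We have $n_r^*(\theta)\le\sum_{j\ge0}\varphi_r(D^j\theta)$. Apply Lemma 3 with $g=1$ and average over the lottery, on which the process does not depend. We obtain
$$S\le A(W_0+W_1),\qquad A=2q(3q+1)^q2^q.$$
Lemma 2 now applies with $K=2AD=4q(12q+4)^q$. ∎
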